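\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm,booktabs,algorithm}

\newtheorem*{Model}{Model}
\newtheorem{Assumption}{Assumption}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bP}{\mathbf{P}}

\title{Optimal Regret and Battery Size for Energy Harvesting Devices with Outdated State Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies power control for an energy harvesting device that has a finite battery, knows no statistics of its environment, and sees each state only after acting. Yu and Neely showed that a battery of capacity $O(1/\epsilon)$ suffices to come within $O(\epsilon)$ of the infinite-battery utility. Under the same assumptions, we give an algorithm whose expected utility over $T$ slots is within $O(\sqrt T)$ of the best policy that has the same battery and knows all distributions. The constant does not depend on the capacity, and the order $\sqrt T$ is optimal. For every instance, we also determine the smallest battery that allows $\epsilon$-optimal utility, up to an additive $O(\log(1/\epsilon))$. It is an explicit integral of the Lagrange dual function. It is $O(1/\sqrt\epsilon)$, with a sharp constant, for every concave utility and almost every harvesting rate. For arbitrary utility sequences independent of the harvest, the regret bound holds with an extra factor $\log^{3/4}T$.
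\end{abstract}

\begin{IEEEkeywords}
online learning; stochastic optimization; energy harvesting; battery capacity
\end{IEEEkeywords}

\section{Introduction}

A device that lives on harvested energy must decide on every slot how much of its stored energy to spend, and on what. Its battery turns an irregular supply into a steady one, but adds size and cost. A designer therefore wants to know how well the device can do with a given battery, and how large a battery a given level of performance requires.

Much of the literature assumes known statistics or an observable current state. For a known utility, fixed-fraction policies are within a constant gap of optimal \cite{Shaviv}. For a known analytic scalar utility, a two-level policy with capacity $C$ loses $\Theta((\log C)^2/C^2)$ per slot \cite{Srivastava}. Related square-root and logarithmic laws hold for data buffers \cite{Berry,Neely07}. With an observable state, Lyapunov optimization gives an $O(\epsilon)$ utility gap with capacity $O(1/\epsilon)$ \cite{HuangNeely}, and learning the dual variables can reduce this capacity \cite{Huang15}. The work \cite{Sakulkar} learns optimal policies in a finite-state model.

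Less is known when the state is seen only after the decision, as happens with fast fading. Yu and Neely \cite{YN} introduced this problem and obtained an $O(\epsilon)$ gap after $O(1/\epsilon^2)$ slots, using an initially full battery of capacity $O(1/\epsilon)$. In the language of online learning, this is $O(\sqrt T)$ regret with capacity $O(\sqrt T)$. Asgari and Neely \cite{AN20} obtained a tradeoff of the same order for arbitrary loss sequences by controlling the amplitude and the direction of the power vector separately. Their recent works \cite{AN26a,AN26b} compete with linear disturbance-action policies under adversarial arrivals. These concern a leaky store with no active capacity limit, and the regret grows with its retention time. None of these bounds says whether a learning device makes the best use of its battery.

This paper shows that it can. In the model of \cite{YN}, we prove $O(\sqrt T)$ regret against the \emph{optimal policy for the given battery}, uniformly over all capacities (Theorem~\ref{thm:regret}). We then find the capacity that each instance needs (Theorem~\ref{thm:battery}). The order $1/\epsilon$ turns out to be necessary exactly when the optimal utility, as a function of the power budget, has a kink at the mean harvest. For the throughput utility of \cite{YN}, the correct order is $1/\sqrt\epsilon$. Section~\ref{sec:noniid} treats utilities that are not i.i.d.

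We use several existing ideas: the independence of sequential ranks \cite{Renyi}, the stability of regularized empirical optimization \cite{Bousquet,SSSS}, and learning over policies that are functions of past inputs, with clipping to keep feasibility \cite{Agarwal,AN26a}. The integral in Theorem~\ref{thm:battery} is of the form that solves the Brownian drift control problem of Ata, Harrison and Shepp \cite{Ata}. Our contribution there is to prove that it governs the discrete system, non-asymptotically and for every concave utility. Table~\ref{tab} lists the main notation.

\begin{table}[th]
\centering
\caption{Main notation}\label{tab}
\begin{tabular}{ll}
\toprule
Notation & Definition\\
\midrule
$C$, $E[t]$ & battery capacity (called $E^{\max}$ in \cite{YN}) and backlog\\
$F$, $m$, $\sigma^2$ & distribution function, mean and variance of the harvest\\
$b$, $D$ & $\max\{e^{\max},p^{\max}\}$, and the gradient bound\\
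$U^*$, $g_C$ & optimal average utility with an unlimited battery, and with capacity $C$\\
$u$, $\phi$ & optimal utility for a power budget, and the shifted dual function\\
\bottomrule
\end{tabular}
\end{table}

\section{Problem Formulation}

We use the model of \cite{YN}. The state $\omega[t]=(e[t],\mathbf s[t])$ of slot $t\in\{1,2,\ldots\}$ consists of the harvested energy and a device state, such as a vector of channel gains. The states are i.i.d.\ with an unknown distribution, and $e[t]$ may depend on $\mathbf s[t]$. At the start of slot $t$ the device chooses a vector $\bp[t]$ in
\[
\cP=\{\bp\in\mathbb R_+^n:\ |\bp|\le p^{\max}\},\qquad |\bp|=\textstyle\sum_i p_i .
\]
It earns $U(\bp[t];\omega[t])$ and observes $\omega[t]$ at the end of the slot. The standard example is the throughput
\begin{equation}\label{eq:log}
U(\bp;\omega)=\textstyle\sum_{i}\log(1+p_is_i)
\end{equation}
with bounded gains $s_i\ge0$. We write $\cP(a)=\{\bp\in\cP:|\bp|\le a\}$ and $\|\cdot\|$ for the Euclidean norm. Logarithms are natural.

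\subsection{Basic assumption}

\begin{Assumption}\label{ass}
There are known constants $e^{\max},D>0$ such that $0\le e[t]\le e^{\max}$, and such that each $U(\cdot;\omega)$ is concave and has a supergradient $\nabla U$ of norm at most $D$ at every point of $\cP$. The variable $U(\mathbf 0;\omega[t])$ is integrable.
\end{Assumption}

Put $b=\max\{e^{\max},p^{\max}\}$ and $h(\bp)=\E[U(\bp;\omega[t])]$. Both $U(\cdot;\omega)$ and $h$ are $D$-Lipschitz. The harvest has distribution function $F$, mean $m$ and variance $\sigma^2\le b^2/4$.

\subsection{Power control and energy queue model}

The battery has capacity $C>0$ and starts at any $E[0]\in[0,C]$. A policy is \emph{feasible} if for all $t$
\begin{equation}\label{eq:battery}
|\bp[t]|\le E[t-1],\qquad\text{where}\quad E[t]=\min\{E[t-1]-|\bp[t]|+e[t],\,C\}.
\end{equation}
It is \emph{causal} if $\bp[t]$ depends only on earlier states and on independent randomization. For each arrival sequence, induction shows that $E[t]$ is a concave function of the actions. Hence the feasible action sequences form a convex set.

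To \emph{clip} a requested vector $\hat\bp$ means to scale it down to total power $E[t-1]$ if $|\hat\bp|>E[t-1]$. This moves it by at most the amount of power removed, so it costs at most $D$ times that amount in utility.

\begin{Lem}\label{lem:clip}
Let $\hat a[t]\ge0$, $\hat e[t]$ and $\hat x[t]\le C$ satisfy $\hat a[t]\le\hat x[t-1]$ and $\hat x[t]\le\hat x[t-1]-\hat a[t]+\hat e[t]$. If $a[t]=\min\{\hat a[t],E[t-1]\}$ is drawn from the battery on each slot, then
\[
\sum_{t=1}^T(\hat a[t]-a[t])\le(\hat x[0]-E[0])^++\sum_{t=1}^T(\hat e[t]-e[t])^+ .
\]
\end{Lem}
\begin{proof}
Let $d[t]=(\hat x[t]-E[t])^+$ and $c[t]=\hat a[t]-a[t]$, so that $c[t]\le d[t-1]$. If $E[t]=C$, then $d[t]=0$. Otherwise $\hat x[t]-E[t]\le d[t-1]-c[t]+\hat e[t]-e[t]$. In both cases $d[t]\le d[t-1]-c[t]+(\hat e[t]-e[t])^+$. Sum over $t$.
\end{proof}

\subsection{Two benchmarks}

The function $u(a)=\max_{\bp\in\cP(a)}h(\bp)$ is concave, nondecreasing and $D$-Lipschitz on $[0,\infty)$. The benchmark of \cite{YN} is $U^*=u(m)$. For $\lambda\ge0$ define
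\begin{equation}\label{eq:phi}
\phi(\lambda)=\max_{\bp\in\cP}\{h(\bp)-\lambda(|\bp|-m)\}-U^*=\sup_{a\ge0}\{u(a)-u(m)-\lambda(a-m)\}.
\end{equation}
This function is convex, nonnegative and $b$-Lipschitz. It vanishes exactly at the nonnegative supergradients of $u$ at $m$. Fix one of them, $\lambda_0\in[0,D]$. Then $0\le\phi\le Db$ on $[0,D]$.

Our benchmark accounts for the battery. Let $J_T(x)$ be the largest expected $T$-slot utility of a causal feasible policy that starts at $E[0]=x$ and knows the distribution. Causality gives $\E[U(\bp[t];\omega[t])]=\E[h(\bp[t])]$. So $J_T$ is the value of a dynamic program determined by $(h,F,C)$, in which extra randomization does not help. Define
\[
g_C=g(h,F,C)=\lim_{T\to\infty}J_T(0)/T .
\]
For distribution functions $F,G$ on $[0,b]$, let $W(F,G)=\int_0^b|F-G|=\int_0^1|F^{-1}-G^{-1}|$.

\begin{Lem}\label{lem:g}
The limit $g_C$ exists, is convex in $h$, and is at most $U^*$. For all $T$ and all $x\in[0,C]$,
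\begin{equation}\label{eq:J}
Tg_C-DC\le J_T(0)\le J_T(x)\le Tg_C+Dx .
\end{equation}
Moreover, $|g(h,F,C)-g(h,G,C)|\le D\,W(F,G)$.
\end{Lem}
\begin{proof}
Simulating a policy from another initial backlog and clipping gives $0\le J_T(x)-J_T(0)\le Dx$, by Lemma~\ref{lem:clip}. Hence $J_T(0)$ is superadditive in $T$ and $J_T(0)+DC$ is subadditive. Fekete's lemma gives the limit and \eqref{eq:J}. Convexity holds because $J_T(0)$ is a supremum of linear functionals of $h$. From an empty battery, at most $Tm$ energy is spent in expectation, so $\phi(\lambda_0)=0$ gives $J_T(0)\le TU^*$.

For the last claim, generate the two arrival sequences as $F^{-1}(Z_t)$ and $G^{-1}(Z_t)$ with $Z_t$ i.i.d.\ uniform. Simulate an optimal policy for one system, clip it in the other, and apply Lemma~\ref{lem:clip}.
\end{proof}

\section{New Algorithm}

\subsection{New Algorithm}

Algorithm~\ref{alg} works in epochs of doubling length. In each epoch it follows a plan that is optimal for a virtual battery, whose arrivals come from an estimated distribution.

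\begin{algorithm}
\caption{Rank-coupled power control}\label{alg}
Use $\bp[1]=\bp[2]=\mathbf0$. For $N=2,4,8,\ldots$, do the following on slots $N+1,\ldots,2N$.
\begin{itemize}
\item \textbf{Estimate.} Let $M=N/2$. Let $\hat F$ be the empirical distribution of $e[1],\ldots,e[M]$, and let $\hat h=\frac1M\sum_{t=M+1}^{N}U(\cdot;\omega[t])$.
\item \textbf{Plan.} Let $C_N=\min\{C,b(1+\sqrt N)\}$, $\gamma=2D/(b\sqrt M)$ and $V_{N+1}=0$. For $j=N,\ldots,1$ and $x\in[0,C_N]$, let $\pi_j(x)$ be the maximizer in
\begin{equation}\label{eq:dp}
V_j(x)=\max_{\bp\in\cP(x)}\Big\{\hat h(\bp)-\frac\gamma2\|\bp\|^2+\int V_{j+1}\big(\min\{x-|\bp|+z,C_N\}\big)\,d\hat F(z)\Big\}.
\end{equation}
\item \textbf{Power control.} Set $Q_0=0$. On slot $N+j$, request $\hat\bp_j=\pi_j(Q_{j-1})$ and clip it.
\item \textbf{Update the virtual battery.} After observing $e_j=e[N+j]$, let $R_j$ be its rank among $e_1,\ldots,e_j$, with ties broken by i.i.d.\ uniform keys attached to the arrivals. Draw $\xi_j$ uniformly from $(0,1)$ and set
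\[
Z_j=(R_j-\xi_j)/j,\qquad \hat e_j=\hat F^{-1}(Z_j),\qquad Q_j=\min\{Q_{j-1}-|\hat\bp_j|+\hat e_j,\,C_N\}.
\]
\end{itemize}
\end{algorithm}

\subsection{Algorithm Intuitions}

The plan is computed for $\hat F$, and a large battery has a long memory. If the true arrivals drove the plan, we would have to control how the estimation error changes the distribution of the backlog. The ranks avoid this. The virtual arrivals are \emph{exactly} i.i.d.\ with distribution $\hat F$, yet they stay close to the true ones, and each unit of discrepancy is clipped at most once. The quadratic term in \eqref{eq:dp} keeps the plan from overfitting $\hat h$.

The state in \eqref{eq:dp} is a scalar whatever $n$ is. Still, the algorithm needs more computation than the single projection per slot of \cite{YN}. We treat all maximizations as exact.

\subsection{Main Results}

Theorem~\ref{thm:regret} shows that, for every capacity and every initial charge,
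\[
\frac1T\sum_{t=1}^T\E[U(\bp[t];\omega[t])]\ge g_C-\frac{33Db}{\sqrt T}.
\]
Theorem~\ref{thm:battery} shows that $C^*(\epsilon)=\inf\{C:g_C\ge U^*-\epsilon\}$ satisfies, for every $\epsilon>0$,
\begin{equation}\label{eq:main}
|C^*(\epsilon)-I(\epsilon)|\le12b\,\ell(\epsilon)+2b,\qquad
I(\epsilon)=\frac{\sigma^2}{2}\int_0^D\frac{d\lambda}{\epsilon+\phi(\lambda)},\qquad
\ell(\epsilon)=\log\Big(1+\frac{Db}\epsilon\Big).
\end{equation}
Thus Algorithm~\ref{alg} is within $\epsilon+O(1/\sqrt T)$ of $U^*$ with capacity $I(\epsilon)+O(\log(1/\epsilon))$. No causal policy has long-run gap $\epsilon$ with a capacity smaller by more than $O(\log(1/\epsilon))$. Since $I(\epsilon)\le D\sigma^2/(2\epsilon)$, the i.i.d.\ tradeoff of \cite{YN} follows as the worst case.

\section{Performance Analysis of Algorithm \ref{alg}}

\subsection{Drift Analysis}

A \emph{price curve} is a nonincreasing Lipschitz function $\theta$ of the backlog with values in $[0,D]$. Its Lyapunov function is $v(x)=\int_0^x\theta$, which is concave and nondecreasing.

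\begin{Lem}\label{lem:drift}
Let $\epsilon\ge0$ and $r=\epsilon+\phi$.

(a) Let $\theta$ be a price curve on $\mathbb R$ that equals $D$ on $(-\infty,m]$ and $0$ on $[C,\infty)$. Suppose $\frac{\sigma^2}2|\theta'(s)|\le r(\theta(y))$ for every $y$ and almost every $s\in[y-b,y+b]$. Choose $\bp[t]$ to maximize $h(\bp)+v(E[t-1]-|\bp|+m)$ over $\cP(E[t-1])$. Then $\sum_{t=1}^T\E[h(\bp[t])]\ge T(U^*-\epsilon)-DC$, so $g_C\ge U^*-\epsilon$.

(b) Let $\sigma>0$ and let $\theta$ be a price curve on $[-b,C+b]$. Suppose $\frac{\sigma^2}2|\theta'(s)|\ge r(\theta(x))$ for every $x\in[0,C]$ and almost every $s\in[x-b,x+b]$. Then $g_C\le U^*-\epsilon$.
\end{Lem}
\begin{proof}
Condition on the past and on $\bp=\bp[t]$, and write $x=E[t-1]$.

(a) Scaling a vector $\bq$ with $|\bq|>x$ down to total $x$ lowers $h$ by at most $D(|\bq|-x)$, and raises the $v$ term by exactly that amount. So $\bp$ is also a maximizer over all of $\cP$. Let $y=x-|\bp|+m$. By first-order optimality, $\bp$ maximizes $h(\bq)-\theta(y)|\bq|$ over $\cP$. Concavity gives $v(y)-v(x)\ge\theta(y)(m-|\bp|)$. Hence
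\[
h(\bp)+v(y)-v(x)\ge U^*+\phi(\theta(y)).
\]
Since $v$ is constant on $[C,\infty)$, we have $v(E[t])=v(y+e[t]-m)$. Taylor's formula gives $\E[v(E[t])]\ge v(y)-r(\theta(y))$. Therefore $h(\bp)+\E[v(E[t])]-v(x)\ge U^*-\epsilon$. Sum over $t$, noting that $0\le v\le DC$ on $[0,C]$.

(b) Take any causal feasible policy and let $d=e[t]-|\bp|\in[-b,b]$. Then
\[
v(E[t])\le v(x+d)\le v(x)+\theta(x)d-d^2\,r(\theta(x))/\sigma^2 .
\]
Since $\E[d]=m-|\bp|$ and $\E[d^2]\ge\sigma^2$, we get $h(\bp)+\E[v(E[t])]-v(x)\le U^*+\phi(\theta(x))-r(\theta(x))=U^*-\epsilon$. Sum over $t$.
\end{proof}

Taking $\theta$ linear on $[m,C]$ in part (a) gives
\begin{equation}\label{eq:linear}
g_C\ge U^*-\frac{D\sigma^2}{2(C-m)}\qquad(C>m).
\end{equation}

\subsection{The Virtual Battery}

Fix an epoch. The first claim of the next lemma is R\'enyi's theorem on sequential ranks \cite{Renyi}.

\begin{Lem}\label{lem:rank}
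The variables $Z_1,\ldots,Z_N$ are i.i.d.\ uniform on $(0,1)$ and independent of everything before the epoch. Moreover,
\begin{align}
\textstyle\sum_{j=1}^N\E|\hat e_j-e_j|&\le1.71\,b\sqrt N,\label{eq:rank}\\
\E[g(h,\hat F,C_N)]&\ge g(h,F,C)-0.84\,Db/\sqrt N.\label{eq:ghat}
\end{align}
\end{Lem}
\begin{proof}
The first $j$ pairs (arrival, key) are i.i.d.\ and almost surely distinct. Their relative order is therefore a uniform permutation, independent of their sorted values. Permutations correspond bijectively to vectors $(R_1,\ldots,R_j)\in\prod_{i\le j}\{1,\ldots,i\}$. So the $R_i$ are independent and uniform, and the $Z_i$ are i.i.d.\ uniform. They use no data from before the epoch.

Let $F_j$ be the empirical distribution of $e_1,\ldots,e_j$. Then $e_j=F_j^{-1}(Z_j)$, and $Z_j$ is independent of $(F_j,\hat F)$. Hence $\E|\hat e_j-e_j|=\E[W(\hat F,F_j)]$. Each $F_j(x)$ has mean $F(x)$ and variance at most $1/(4j)$, so $\E[W(F_j,F)]\le b/(2\sqrt j)$. Likewise $\E[W(\hat F,F)]\le b/\sqrt{2N}$. Summing over $j$ gives \eqref{eq:rank}.

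By Lemma~\ref{lem:g}, $\E[g(h,\hat F,C_N)]\ge g(h,F,C_N)-Db/\sqrt{2N}$. If $C_N<C$, then \eqref{eq:linear} gives $g(h,F,C_N)\ge U^*-Db/(8\sqrt N)\ge g_C-Db/(8\sqrt N)$. This proves \eqref{eq:ghat}.
\end{proof}

Write $\hat g=g(h,\hat F,C_N)$. The next proof applies the stability argument of \cite{Bousquet,SSSS} to the whole plan at once.

\begin{Lem}\label{lem:stab}
$\sum_{j=1}^N\E[h(\hat\bp_j)]\ge N\,\E[\hat g]-DC_N-2.83\,Db\sqrt N$.
\end{Lem}
\begin{proof}
Condition on $\hat F$. The $M$ samples $\omega_1,\ldots,\omega_M$ that define $\hat h$ remain i.i.d. A \emph{plan} is a sequence $\bP=(\bP_1,\ldots,\bP_N)$ that is feasible for the virtual battery, where $\bP_j$ is a function of $Z_1,\ldots,Z_{j-1}$. Plans form a convex set. With $\E_Z$ denoting expectation over the $Z_j$, put
\[
\|\bP\|^2=\frac1N\sum_j\E_Z\|\bP_j\|^2\le b^2,\qquad f(\bP;\omega)=\frac1N\sum_j\E_Z[U(\bP_j;\omega)].
\]
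Each $f(\cdot;\omega)$ is concave and $D$-Lipschitz in this Hilbert norm. By backward induction, \eqref{eq:dp} produces the plan $\hat\bP$ that maximizes $\frac1M\sum_if(\bP;\omega_i)-\frac\gamma2\|\bP\|^2$.

Replace $\omega_i$ by an independent copy $\omega'$, and call the new maximizer $\hat\bP'$. Both objectives are $\gamma$-strongly concave, and their difference is $(2D/M)$-Lipschitz. Adding the two optimality inequalities gives $\gamma\|\hat\bP-\hat\bP'\|^2\le(2D/M)\|\hat\bP-\hat\bP'\|$. Thus
\[
\E[f(\hat\bP;\omega_i)]=\E[f(\hat\bP';\omega')]\le\E[f(\hat\bP;\omega')]+2D^2/(\gamma M).
\]
Let $\bP^*$ be an optimal plan for $(h,\hat F,C_N)$. It does not depend on the $\omega_i$. Averaging over $i$ and using the optimality of $\hat\bP$ gives
\[
\E[f(\hat\bP;\omega')]\ge\E[f(\bP^*;\omega')]-\frac{\gamma b^2}2-\frac{2D^2}{\gamma M}\ge\hat g-\frac{DC_N}N-\frac{2Db}{\sqrt M},
\]
where the last step uses \eqref{eq:J}. By Lemma~\ref{lem:rank}, the left side equals $\frac1N\sum_j\E[h(\hat\bp_j)]$. Multiply by $N$ and average over $\hat F$.
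\end{proof}

\subsection{Utility Optimality Analysis}

\begin{Thm}\label{thm:regret}
Under Assumption~\ref{ass}, Algorithm~\ref{alg} is causal and feasible. For every capacity $C$, every $E[0]\in[0,C]$ and every $T\ge1$,
\[
\sum_{t=1}^T\E[U(\bp[t];\omega[t])]\ge Tg_C-33\,Db\sqrt T .
\]
In comparison, every causal feasible policy earns at most $Tg_C+DE[0]$ in expectation.
\end{Thm}
\begin{proof}
Clipping ensures feasibility, and the last claim is \eqref{eq:J}. Fix an epoch and $L\le N$. Condition on the earlier epochs and on $Z_1,\ldots,Z_L$. The last $N-L$ requests then form a causal feasible policy for $(\hat F,C_N)$. By \eqref{eq:J}, their expected utility under $h$ is at most $(N-L)\hat g+DC_N$. Subtracting this from Lemma~\ref{lem:stab} gives
\[
\sum_{j=1}^L\E[h(\hat\bp_j)]\ge L\,\E[\hat g]-2DC_N-2.83\,Db\sqrt N .
\]
The request $\hat\bp_j$ is independent of $\omega[N+j]$, so its expected utility is $\E[h(\hat\bp_j)]$. By Lemma~\ref{lem:clip} with $\hat x[j]=Q_j$, and by \eqref{eq:rank}, clipping costs at most $1.71Db\sqrt N$ in expectation. Now use \eqref{eq:ghat} and $C_N\le1.71b\sqrt N$. The first $L$ slots of the epoch earn at least $Lg_C-9Db\sqrt N$.

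The epochs that meet $\{1,\ldots,T\}$ have $N<T$, so the sum of their $\sqrt N$ is at most $3.42\sqrt T$. Slots $1$ and $2$ lose at most $Db$ each.
\end{proof}

The order $Db\sqrt T$ is optimal, by the usual two-point argument. Take $n=1$, $e[t]=p^{\max}=b\le C$ and $U=sp$. Let $s=\pm D$ have mean $D\delta$ or $-D\delta$, where $\delta=1/(4\sqrt T)$. Then $g_C$ is $D\delta b$ or $0$, respectively. Over $T$ slots the two laws have relative entropy at most $4T\delta^2=1/4$, so their total variation distance is at most $1/2$ by Pinsker's inequality. The two regrets on slot $t$ are $D\delta(b-\E_+p[t])$ and $D\delta\,\E_-p[t]$, and they add up to at least $D\delta b/2$. One of the two total regrets is therefore at least $Db\sqrt T/16$.

\subsection{The Required Battery Capacity}

\begin{Thm}\label{thm:battery}
Let $\epsilon>0$, and define $I=I(\epsilon)$ and $\ell=\ell(\epsilon)$ as in \eqref{eq:main}.

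(a) If $C\ge I+2b\ell+b$, then a price curve as in Lemma~\ref{lem:drift}(a) exists, so $g_C\ge U^*-\epsilon$.

(b) If $C\le I-12b\ell-2b$, then $g_C\le U^*-\epsilon$.

Consequently, \eqref{eq:main} holds.
\end{Thm}
\begin{proof}
Let $r=\epsilon+\phi$. On $[0,D]$, the function $\log(r/\epsilon)$ takes values in $[0,\ell]$, is nonincreasing up to $\lambda_0$, and is nondecreasing after $\lambda_0$. If $\sigma=0$, a linear curve proves (a), and (b) is vacuous. So assume $\sigma>0$.

(a) Set $\theta(0)=\lambda_0$. For $s>0$, solve the delay equation
\[
\theta'(s)=-\frac2{\sigma^2}\,r\big(\theta((s-b)^+)\big)
\]
on successive intervals of length $b$, until $\theta$ reaches $0$ at some $s=S_+$. This happens because $r\ge\epsilon$. Set $\theta=0$ from then on.

The function $\chi(s)=\log(r(\theta(s))/\epsilon)$ is nondecreasing for $s\ge0$, and $\chi(0)=0$. Hence $r(\theta((s-b)^+))\le r(\theta(y))$ whenever $|y-s|\le b$, which is the slope condition of Lemma~\ref{lem:drift}(a). A change of variables and the inequality $\exp(-z)\ge1-z$ give
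\[
\frac{\sigma^2}2\int_0^{\lambda_0}\frac{d\lambda}{r(\lambda)}=\int_0^{S_+}\exp\big(\chi((s-b)^+)-\chi(s)\big)\,ds\ge S_+-\int_{(S_+-b)^+}^{S_+}\chi(s)\,ds\ge S_+-b\ell .
\]
Construct $\theta$ for $s<0$ in the mirror-image way, until it reaches $D$ at $s=-S_-$, and keep it at $D$ further left. Then $S_-+S_+\le I+2b\ell\le C-m$. Translate the curve so that $-S_-$ moves to $m$.

(b) \emph{Step 1: discard the steep part of $\phi$.} By convexity, there is an interval $[\lambda_1,\lambda_2]\subseteq[0,D]$ containing $\lambda_0$ such that, almost everywhere, $|\phi'|\le\sigma^2/(12b)$ inside it and $|\phi'|\ge\sigma^2/(12b)$ outside it. Let $\Delta_{\rm in}$ and $\Delta_{\rm out}$ be the total variations of $\log r$ on the two parts of $[0,D]$. Then $\Delta_{\rm in}+\Delta_{\rm out}\le2\ell$. The outside part contributes at most $6b\int_{\rm out}|\phi'|/r=6b\Delta_{\rm out}$ to $I$. So
\[
S:=\frac{\sigma^2}2\int_{\lambda_1}^{\lambda_2}\frac{d\lambda}{r(\lambda)}\ge I-6b\Delta_{\rm out}.
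\]

\emph{Step 2: solve the diffusion equation.} Let $\mu$ solve $\mu'=-2r(\mu)/\sigma^2$ with $\mu(0)=\lambda_2$. Then $\mu(S)=\lambda_1$. Put $\chi=\log r(\mu)$ on $[0,S]$, so that $|\chi'|=2|\phi'(\mu)|/\sigma^2\le1/(6b)$. Let $w(\tau)$ be the total variation of $\chi$ on $[\tau-2b,\tau+2b]\cap[0,S]$. Then $w\le2/3<\log2$ and $\int_0^Sw\le4b\Delta_{\rm in}$.

\emph{Step 3: steepen the solution.} Let $x(\tau)=\int_0^\tau\exp(-w)$, let $\tau(x)$ be its inverse, and set $\theta(x)=\mu(\tau(x))$. The domain of $\theta$ has length
\[
x(S)\ge S-4b\Delta_{\rm in}\ge I-12b\ell\ge C+2b .
\]
Since $\tau'=\exp(w(\tau))\le2$, the condition $|s-x|\le b$ implies $|\tau(s)-\tau(x)|\le2b$. For such $s$ and $x$,
\[
\frac{\sigma^2}2|\theta'(s)|=\exp\big(w(\tau(s))+\chi(\tau(s))\big)\ge\exp\big(\chi(\tau(x))\big)=r(\theta(x)).
\]
Translate the domain to start at $-b$ and apply Lemma~\ref{lem:drift}(b).

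Finally, if the inequality in (b) is strict, it also holds for some $\epsilon'>\epsilon$, so $g_C<U^*-\epsilon$. Together with (a), this gives \eqref{eq:main}.
\end{proof}

\subsection{Utility Optimality and Battery Capacity Tradeoff}

\begin{Cor}\label{cor}
Let $\sigma>0$. Limits are taken as $\epsilon\to0$.

(a) Always $\epsilon\,C^*(\epsilon)\to\frac{\sigma^2}2\big(u'(m-)-u'(m+)\big)$.

(b) If $u(m+\delta)=u(m)+\lambda_0\delta-\frac\kappa2\delta^2+o(\delta^2)$, then $\sqrt\epsilon\,C^*(\epsilon)\to\pi\sigma^2\sqrt{\kappa/2}$. For each $h$, such an expansion holds at almost every $m$.

(c) If $u$ is affine near $m$, then $C^*(\epsilon)=O(\log(1/\epsilon))$.

(d) Suppose $\nabla h$ is $\beta$-Lipschitz, $\beta>0$, and $d=\min\{m,p^{\max}-m\}>0$. Then for all $\epsilon>0$,
\[
I(\epsilon)\le\pi\sigma^2\sqrt{\beta/(2\epsilon)}+2\sigma^2\ell(\epsilon)/d .
\]
If $e^{\max}\le p^{\max}$, then $d>0$ holds automatically and $\sigma^2/d\le b$.
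\end{Cor}
\begin{proof}
By \eqref{eq:main}, it suffices to estimate $I$.

(a) The function $\epsilon/(\epsilon+\phi)$ converges boundedly to the indicator of $\{\phi=0\}=[u'(m+),u'(m-)]$.

(b) Let $\kappa'>\kappa$. Taking $a=m-z/\kappa'$ in \eqref{eq:phi} gives $\phi(\lambda_0+z)\ge z^2/(2\kappa')$ for small $|z|$. Now let $0<\kappa'<\kappa$. The convex function $u(m)+\lambda_0\delta-u(m+\delta)$ is at least $\kappa'\delta^2/2$ on some interval $|\delta|\le\delta_0$, and hence at least $\kappa'\delta_0|\delta|/2$ outside it. This gives $\phi(\lambda_0+z)\le z^2/(2\kappa')$ for small $|z|$. Also, $\kappa>0$ forces $0<\lambda_0<D$, because $u$ is nondecreasing and $D$-Lipschitz. Prices away from $\lambda_0$ contribute $O(1)$ to $I$. The limit now follows from
\begin{equation}\label{eq:cauchy}
\int_{\mathbb R}\frac{dz}{\epsilon+z^2/(2\kappa')}=\pi\sqrt{2\kappa'/\epsilon}
\end{equation}
by letting $\kappa'\to\kappa$. The expansion holds wherever the monotone function $u'(\cdot+)$ is differentiable, which is almost everywhere.

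(c) Here $\phi(\lambda_0+z)\ge c|z|$ for some $c>0$.

(d) Let $\bp^*$ attain $u(m)$, and put $k(\delta)=h((1+\delta/m)\bp^*)$ for $|\delta|\le d$. Then $k'$ is $\beta$-Lipschitz. Also $k(\delta)\le u(m+\delta)\le u(m)+\lambda_0\delta$, with equality at $\delta=0$. Hence $k'(0)=\lambda_0$, and $u(m+\delta)\ge u(m)+\lambda_0\delta-\beta\delta^2/2$. By \eqref{eq:phi}, $\phi(\lambda_0+z)\ge\min\{z^2/(2\beta),\,d|z|/2\}$. Integrate the two cases separately, using \eqref{eq:cauchy} for the first. If $e^{\max}\le p^{\max}$, then $0<\sigma^2\le m(p^{\max}-m)\le db$.
\end{proof}

For example, take the throughput \eqref{eq:log} with $\sigma>0$ and $m<p^{\max}$, and suppose every subband has $p_i^*>0$ and gains that are not almost surely zero. Differentiating the conditions $\partial_ih(\bp)=\lambda$ shows that (b) holds with $1/\kappa=\sum_i1/\E[s_i^2/(1+p_i^*s_i)^2]$. The long-run gap of Algorithm~\ref{alg} is then
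\[
U^*-g_C=(1+o(1))\,\frac{\pi^2\sigma^4\kappa}{2C^2}\qquad(C\to\infty),
\]
compared with the $O(1/C)$ guarantee of \cite{YN}.

\section{Performance in Non-I.I.D.\ Systems}\label{sec:noniid}

The work \cite{YN} also bounds regret against fixed vectors in $\cP(m)$ when $\mathbf s[t]$ is arbitrary, and it lets $\mathbf s[t]$ depend on past arrivals. In that generality its tradeoff cannot be improved, even for linear utilities.

\begin{Prop}\label{prop}
Let $n=1$ and $U=sp$, and let the arrivals be i.i.d.\ with $\sigma>0$ and $m\le p^{\max}$. For every causal feasible algorithm, there are states $s[t]\in\{0,D\}$, determined by $e[1],\ldots,e[t-1]$, for which the expected regret against $q=m$ is at least $\frac{D\sigma^2T}{2(C+2b)}-DC$.
\end{Prop}
\begin{proof}
Recursively, let $\bar p[t]$ be the average of $p[t]$ over the algorithm's randomization. Set $s[t]=D$ if $\bar p[t]<m$, and $s[t]=0$ otherwise. The regret is $\sum_t\E[h(m)-h(\bar p[t])]$ with $h(p)=D\min\{p,m\}$. The policy $\bar p$ is causal, and it is feasible by convexity. For this $h$ we have $\phi=0$ on $[0,D]$. Lemma~\ref{lem:drift}(b) with $\theta$ linear gives $g_C\le U^*-D\sigma^2/(2(C+2b))$. Apply \eqref{eq:J}.
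\end{proof}

We therefore exclude utilities that react to the harvest.

\begin{Model}
The arrivals $e[t]$ are i.i.d.\ on $[0,e^{\max}]$ with an unknown distribution. The utility functions $U_1,U_2,\ldots$ satisfy Assumption~\ref{ass}, and $U_t$ is revealed after slot $t$. They form an arbitrary sequence, independent of the arrivals and of the algorithm's randomization.
\end{Model}

We condition on the $U_t$ and put $H_T=\frac1T\sum_{t\le T}U_t$. The algorithms below keep the epochs, the estimate $\hat F$, the variables $Z_j,\hat e_j$ and the clipping of Algorithm~\ref{alg}. Only the requests change. Within an epoch we condition on $\hat F$, write $\hat m$ for its mean, and index the utilities by $j=1,\ldots,N$. The letter $K$ denotes an absolute constant.

\subsection{General Concave Utilities}

We compete with $Tg(H_T,F,C)$, the steady-state utility of the best stationary battery policy in hindsight.

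Let $\zeta_j=(Z_{j-1},Z_{j-2},\ldots)$, where the $Z_i$ with $i\le0$ are fresh uniform variables. Each $\zeta_j$ has the product uniform law on $(0,1)^{\mathbb N}$. Expectations and $L^\alpha$ norms of functions of $\zeta$ refer to this law. A \emph{scheme} is a pair of functions $(A,X)$, representing spending and backlog, such that almost everywhere
\begin{equation}\label{eq:scheme}
0\le A\le\min\{X,2b\},\qquad X\le C_N,\qquad X(z,\zeta)\le X(\zeta)-A(\zeta)+\hat F^{-1}(z).
\end{equation}
Taking expectations shows that $\E[A]\le\hat m$. Put $\Lambda=\log(2N)$ and $\delta=10b^2\Lambda/C_N$, and note that $\delta\ge b/\sqrt N$.

\begin{Lem}\label{lem:comp}
Let $H$ be concave and $D$-Lipschitz, and let $u(a)=\max_{\cP(a)}H$. There is a scheme with $\E|A-\hat m|\le2\delta$ and $\E[u(A)]\ge g(H,\hat F,C_N)-2Db/\sqrt N$.
\end{Lem}
\begin{proof}
\emph{Step 1: policies give schemes.} Run a policy for $k$ slots from an empty virtual battery. Let $x_i$ be its backlog after $i$ slots, and let $a_i\le2b$ be its next expenditure. Both are functions of $(Z_i,\ldots,Z_1)$, which we identify with the first $i$ coordinates of $\zeta$. Then $x_{i+1}(z,\zeta)\le x_i(\zeta)-a_i(\zeta)+\hat F^{-1}(z)$. Since $x_0=0\le x_k$, the averages of $a_i$ and $x_i$ over $0\le i<k$ form a scheme. By Jensen's inequality, its expected value under any concave function of spending is at least the policy's time average.

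With an optimal policy and large $k$, we obtain a scheme with $\E[u(A)]\ge g(H,\hat F,C_N)-Db/\sqrt N$. Let $\rho=\E[(\hat m-A)^+]$. If $\rho\le\delta$, then $\E|A-\hat m|\le2\delta$ and we are done. So assume $\delta<\rho\le\hat m$.

\emph{Step 2: a concentrated scheme.} Apply Theorem~\ref{thm:battery}(a) with $\epsilon=b/(2\sqrt N)$ to the scalar utility $u_0(a)=\min\{a,\hat m-\delta\}+\min\{a,\hat m+\delta\}$ on $[0,2b]$. The parameters $(D,b)$ become $(2,2b)$, and $\phi(\lambda)=\delta|\lambda-1|$ on $[0,2]$. Since $\delta\le b$, the capacity required is at most
\[
\frac{b^2}{4\delta}\log(1+2\sqrt N)+4b\log(1+8\sqrt N)+2b\le\frac{10b^2\Lambda}\delta=C_N .
\]
Step 1 then gives a scheme $(A',X')$ with
\begin{equation}\label{eq:conc}
u_0(\hat m)-\E[u_0(A')]=(\hat m-\E[A'])+\E[(|A'-\hat m|-\delta)^+]\le b/\sqrt N .
\end{equation}
Both terms in the middle are nonnegative. In particular, $\E|A'-\hat m|\le2\delta$.

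\emph{Step 3: comparison.} Let $\lambda_0\in[0,D]$ be a supergradient of $u$ at $\hat m$, and put $\psi(z)=u(\hat m)+\lambda_0z-u(\hat m+z)$. This function is convex, has its minimum $0$ at $z=0$, and has slopes in $[-D,\lambda_0]$. By \eqref{eq:conc},
\[
u(\hat m)-\E[u(A')]=\lambda_0(\hat m-\E[A'])+\E[\psi(A'-\hat m)]\le\psi(-\delta)+\psi(\delta)+Db/\sqrt N .
\]
For the first scheme, let $w=\hat m-\E[A]\ge0$, so that $\E[(A-\hat m)^+]=\rho-w$. Apply Jensen's inequality to the positive and negative parts of $A-\hat m$ separately:
\[
u(\hat m)-\E[u(A)]\ge\lambda_0w+\psi(\rho-w)+\psi(-\rho)\ge\psi(\rho)+\psi(-\rho)\ge\psi(\delta)+\psi(-\delta).
\]
Hence $\E[u(A')]\ge\E[u(A)]-Db/\sqrt N$, and $(A',X')$ is the required scheme.
\end{proof}

\begin{Thm}\label{thm:adv}
In the model above, there is a causal feasible algorithm such that, for all $C$, $E[0]$ and $T$,
\[
\sum_{t=1}^T\E[U_t(\bp[t])]\ge T\,g(H_T,F,C)-KDb\sqrt T\log^{3/4}(2T).
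\]
\end{Thm}
\begin{proof}
\emph{The algorithm.} We run mirror ascent \cite{Beck} over the set $\mathcal K$ of triples $(\bP,A,X)$ in which $(A,X)$ is a scheme and $\bP(\zeta)\in\cP(A(\zeta))$. This set is closed, bounded and convex in $L^2$. Let $\alpha=1+1/\Lambda\in(1,2)$, and let $\mathcal D$ be the Bregman divergence of
\[
\mathcal R(A,X)=\frac{b^2}{2\delta^2}\|A-\hat m\|_\alpha^2+\frac{b^2}{2C_N^2}\|X\|_2^2 .
\]
For $1<\alpha\le2$, the function $\frac12\|\cdot\|_\alpha^2$ is $(\alpha-1)$-strongly convex with respect to $\|\cdot\|_\alpha$ \cite{BCL}. Thus, for two schemes that differ by $(\Delta A,\Delta X)$,
\begin{equation}\label{eq:breg}
\mathcal D\ge\frac{b^2\|\Delta A\|_1^2}{2\delta^2\Lambda}+\frac{b^2\|\Delta X\|_1^2}{2C_N^2}\ge\frac{\|\Delta A\|_1\|\Delta X\|_1}{10\Lambda^{3/2}} .
\end{equation}
Start with $\bP_1=\mathbf0$ and the scheme $(A_1,X_1)$ that minimizes $\mathcal R$. On the $j$th slot of the epoch, request $\bP_j(\zeta_j)$. Then put $\mathbf G_j(\zeta)=\nabla U_j(\bP_j(\zeta))$, and let $(\bP_{j+1},A_{j+1},X_{j+1})$ maximize
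\begin{equation}\label{eq:omd}
\eta\,\E[\mathbf G_j^{\mathsf T}\bP]-\tfrac12\E\|\bP-\bP_j\|^2-\mathcal D(A,X;A_j,X_j)
\end{equation}
over $\mathcal K$, where $\eta=b/(D\sqrt N\Lambda^{3/4})$. A maximizer exists by weak compactness. The iterates depend only on $\hat F$ and the utilities, so they are independent of the $Z_i$.

\emph{Regret of the requests.} Fix $L\le N$, and let $H$ be the average of $U_1,\ldots,U_L$. Take $(A^*,X^*)$ from Lemma~\ref{lem:comp}, and let $\bP^*(\zeta)$ be the least-norm maximizer of $H$ on $\cP(A^*(\zeta))$. Since $|A^*-\hat m|\le2b$ and $b/\delta\le\sqrt N$,
\[
\|A^*-\hat m\|_\alpha\le2\delta\,(b/\delta)^{1-1/\alpha}\le2\delta\exp(1/2).
\]
So $\mathcal R(A^*,X^*)\le6b^2$. Let $\Phi_j=\frac12\E\|\bP^*-\bP_j\|^2+\mathcal D(A^*,X^*;A_j,X_j)$. The choice of the starting point gives $\Phi_1\le7b^2$. First-order optimality in \eqref{eq:omd} gives
\[
\eta\,\E[\mathbf G_j^{\mathsf T}(\bP^*-\bP_{j+1})]\le\Phi_j-\Phi_{j+1}-\tfrac12\E\|\bP_{j+1}-\bP_j\|^2 .
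\]
Add $\eta\,\E[\mathbf G_j^{\mathsf T}(\bP_{j+1}-\bP_j)]\le\eta^2D^2/2+\frac12\E\|\bP_{j+1}-\bP_j\|^2$, use the concavity of $U_j$, and sum over $j$:
\begin{equation}\label{eq:req}
\sum_{j=1}^L\E[U_j(\bP_j)]\ge L\,g(H,\hat F,C_N)-2Db\sqrt N-\frac{7b^2}\eta-\frac{\eta ND^2}2 .
\end{equation}

\emph{Movement of the backlog.} Let $\tilde\bP(\zeta)$ be the projection of $\bP_{j+1}(\zeta)$ onto $\cP(A_j(\zeta))$. This set contains $\bP_j(\zeta)$, so $\|\tilde\bP-\bP_j\|\le\|\bP_{j+1}-\bP_j\|$ pointwise. Scaling shows that $\|\tilde\bP-\bP_{j+1}\|\le|A_{j+1}-A_j|$ pointwise. Comparing the maximum of \eqref{eq:omd} with its value at $(\tilde\bP,A_j,X_j)$ gives
\[
\mathcal D(A_{j+1},X_{j+1};A_j,X_j)\le\eta D\|A_{j+1}-A_j\|_1 .
\]
By \eqref{eq:breg}, $\|X_{j+1}-X_j\|_1\le10\eta D\Lambda^{3/2}$. This includes the case $A_{j+1}=A_j$, in which $\mathcal D=0$.

\emph{Clipping.} By \eqref{eq:scheme}, Lemma~\ref{lem:clip} applies with $\hat x[j]=X_{j+1}(\zeta_{j+1})$ and with arrivals $\hat e_j+|X_{j+1}-X_j|(\zeta_{j+1})$. After averaging over $\hat F$, the power clipped is at most $C_N+1.71b\sqrt N+10\eta DN\Lambda^{3/2}$ in expectation.

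Combine this with \eqref{eq:req}, and with \eqref{eq:ghat} applied to $H$. The first $L$ slots of the epoch earn at least $L\,g(H,F,C)-O(Db\sqrt N\Lambda^{3/4})$. Sum over the epochs as in Theorem~\ref{thm:regret}, and use the convexity of $g$ in its first argument.
\end{proof}

\subsection{Smooth Utilities with One Gradient per Slot}

The update \eqref{eq:omd} takes place in a function space, and we do not claim that it is efficient. For smooth utilities, a light algorithm attains the optimal tradeoff against fixed vectors, with no extra logarithmic factor. It separates amplitude from direction, as in \cite{AN20}.

\begin{Thm}\label{thm:smooth}
Suppose $e^{\max}\le p^{\max}$ and every $\nabla U_t$ is $\beta$-Lipschitz, where $\beta>0$. Put $D_0=D+\beta b$ and
\[
\bar C(\epsilon)=\frac{\pi b^2}4\sqrt{\frac\beta{2\epsilon}}+4b\log\Big(1+\frac{D_0b}\epsilon\Big)+b .
\]
If $C\ge\bar C(\epsilon)$, there is a causal feasible algorithm that uses one gradient per slot and satisfies, for all $T$ and all $\bq\in\cP(m)$,
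\[
\sum_{t=1}^T\E[U_t(\bp[t])]\ge\sum_{t=1}^TU_t(\bq)-\epsilon T-KD_0b\sqrt T .
\]
\end{Thm}
\begin{proof}
\emph{Amplitude.} Let $\epsilon_N=\max\{\epsilon,D_0b/\sqrt N\}$. Use an initially empty virtual battery $Q_j$ of capacity $\bar C(\epsilon_N)\le\min\{C,6b\sqrt N\}$, fed by the $\hat e_j$. Consider the $D_0$-Lipschitz utility $h_0(a)=Da-\frac\beta2(a-\hat m)^2$ on $[0,b]$. By Theorem~\ref{thm:battery}(a) and Corollary~\ref{cor}(d), the policy of Lemma~\ref{lem:drift}(a) for $(h_0,\hat F)$ spends amounts $a_j$ with
\begin{equation}\label{eq:amp}
\sum_{j=1}^L\E[h_0(a_j)-h_0(\hat m)]\ge-L\epsilon_N-6D_0b\sqrt N\qquad(L\le N).
\end{equation}
At backlog $x$, the energy $y$ that this policy keeps maximizes $h_0(x-y)+v(y+\hat m)$ over $y\in[x-b,x]$. We claim that $y$ is nondecreasing in $x$. If $x<x'$ and $y>y'$, exchanging $y$ and $y'$ would be admissible. It would increase the sum of the two objectives, by the strict concavity of $h_0$, which is a contradiction.

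Since $Q_0=0$, the chain $Q_j$ is therefore stochastically nondecreasing in $j$. From $\E[Q_j]\le\E[Q_{j-1}]-\E[a_j]+\hat m$ we get $\E[a_j]\le\hat m$.

\emph{Direction.} Let $\bq_1=\mathbf0$, and let $\bq_{j+1}$ be the projection of $\bq_j+\frac b{D\sqrt N}\nabla U_j(\bq_j)$ onto $\cP(\hat m)$. Over any prefix of the epoch, this has regret at most $Db\sqrt N$ against $\cP(\hat m)$ \cite{Zinkevich}. Request $(a_j/\hat m)\bq_j$, or $\mathbf0$ if $\hat m=0$.

Given $\hat F$, the function $k(a)=U_j(a\bq_j/\hat m)$ is deterministic. Its derivative is $\beta$-Lipschitz and at most $D$. Since $\E[a_j]\le\hat m$,
\[
\E[k(a_j)]\ge k(\hat m)+D(\E[a_j]-\hat m)-\tfrac\beta2\E[(a_j-\hat m)^2]=U_j(\bq_j)+\E[h_0(a_j)-h_0(\hat m)].
\]
Sum over $j$ and use \eqref{eq:amp}. Scaling $\bq$ into $\cP(\hat m)$ costs at most $D\,\E|m-\hat m|\le Db/\sqrt{2N}$ per slot. Clipping costs at most $1.71Db\sqrt N$ per epoch. Summing over the epochs proves the theorem.
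\end{proof}

With $\epsilon=T^{-1/2}$, Theorem~\ref{thm:smooth} gives $O(\sqrt T)$ regret with capacity $O(T^{1/4})$, where \cite{YN,AN20} use capacity $O(\sqrt T)$. The exponent $1/4$ is optimal. For a fixed smooth utility with $\kappa>0$, Corollary~\ref{cor}(b) and \eqref{eq:J} force regret $\Omega(T/C^2)-DC$.

\section{Conclusion}

With i.i.d.\ states, a device that knows no statistics and sees only outdated states can come within $O(\sqrt T)$ of the best policy for its own battery, whatever the capacity. The capacity needed for a utility gap $\epsilon$ is $\frac{\sigma^2}2\int_0^D d\lambda/(\epsilon+\phi(\lambda))$, up to an additive $O(\log(1/\epsilon))$.

Three points are left open. We do not know whether the factor $\log^{3/4}T$ in Theorem~\ref{thm:adv} is necessary. When $u$ is affine near $m$, we bound the capacity by $O(\log(1/\epsilon))$ but do not identify the constant. Finally, Section~\ref{sec:noniid} needs identically distributed arrivals, whereas the non-i.i.d.\ result of \cite{YN} needs only independent arrivals with a common mean.

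\end{document}
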